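# Does It Matter Who Cares More? Simple Allocation with Diverse Preference Intensities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goods that everyone ranks alike are often assigned without money to people whose preference intensities are private. The optimal mechanism is known for two types, and it depends on how the planner weighs them. We show that, with any number of types, one simple mechanism approximates the optimum for all welfare weights at once: each agent applies for a single good, and oversubscribed goods are rationed at random. When agents differ in their discount rates and goods arrive at a constant rate, it gives every type at least 1/13 of the most that type can obtain from any incentive-compatible mechanism. The pseudo-market gives at least 1/20. For arbitrary supply and arbitrary utilities ordered by risk aversion, no incentive-compatible mechanism improves on the simple one, for a group of mass $s$, by more than a factor $4\ln^2(12/s)$. The exponent 2 is tight. No such guarantee is possible without disposal, or without the ordering.

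**Keywords:** Market Design, Mechanism Design without Transfers, Simple Mechanisms.

**JEL:** C78, D47, D82.

## 1 Introduction

Families waiting for public housing all want an earlier unit, and patients all want an earlier appointment. They differ in how much the wait costs them. An agency that cannot charge prices can still learn about these costs, by letting people trade the chance of service against its quality. Doing so optimally requires it to know the distribution of preferences and to decide whose welfare counts for more. How much is gained by such fine-tuning? Is there one rule that serves everyone nearly as well as a rule designed just for them?

Ortoleva, Safonov, and Yariv (2021), henceforth OSY, introduced a model for this problem, in which agents share a ranking of goods and are ordered by risk aversion. They derive the optimal mechanism for two types and show that it may deny service while goods remain available. For more types, they show that the optimum is unique and separating, but its form is left open. They also find, in two-type numerical examples, that a pseudo-market falls short of the optimum. How large that shortfall can be is left open as well.

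We show that a single rule approximates the optimum for any number of types and any welfare weights. In the *single-entry mechanism*, each agent applies for one good. Oversubscribed goods are rationed at random, and rejected applicants receive nothing. Running it requires no information about preferences or weights. We compare it with a demanding benchmark: a type's *best payoff*, the most it can get in any incentive-compatible allocation, including one designed to serve that type alone.

Our first result concerns the leading application in OSY, where agents discount at different rates and goods arrive at a constant rate. The single-entry mechanism gives every type at least $1/13$ of its best payoff, and the pseudo-market gives every type at least $1/20$. The bounds hold for any number of discount rates and any distribution over them. They therefore also bound the welfare loss relative to the optimal mechanism, whatever the weights.

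Our second result covers the whole model. No incentive-compatible allocation multiplies the single-entry payoffs of a group of mass $s$ by more than $4\ln^2(12/s)$ on average. With $N$ equally numerous types, the single-entry mechanism is thus within $O(\ln^2 N)$ of the optimum for all weights. The exponent 2 cannot be lowered.

Finally, we show that two features are indispensable. One is disposal: every incentive-compatible allocation without it, including the pseudo-market's, can lose a factor of order $1/s$. The other is the ordering by risk aversion: with only a common ranking of goods, every allocation can leave some type a factor of order $\sqrt N$ below its best payoff.

We never solve for the optimal mechanism. We instead bound all incentive-compatible allocations at once. Whatever is offered to a favored type attracts other types, who must be compensated from the same limited supply.

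**Related Literature.** Closest to this paper, besides OSY, is work on when pseudo-markets in the tradition of Hylland and Zeckhauser (1979) are exactly optimal. Miralles (2012) studies two symmetric goods, and Hafalir and Miralles (2015) study three ranked positions. Tokarski (2026) allows many goods when unit demand does not bind. He characterizes when a menu of single-good options is optimal, and solves the two-good case. Ashlagi and Shi (2016) also study optimal allocation without money in large markets. These papers obtain exact solutions under additional conditions. We bound the loss from simple rules for all type distributions and all weights.

The mechanism itself is not new. Arnosti and Shi (2020) analyze limiting housing applicants to one lottery, and when every good is oversubscribed our mechanism is Tokarski's pure option mechanism. Its equilibrium solves a quasi-linear version of the program of Eisenberg and Gale (1959); see Cole et al. (2017) and, for a continuum of goods, Gao and Kroer (2020).

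A large literature compares simple and optimal mechanisms when agents can be charged. Babaioff et al. (2020) do so for revenue. Hartline and Roughgarden (2008), Goldner, Lundy, and Tsilivis (2026), and Cai, Li, and Wu (2026) do so for consumer surplus. Our use of auxiliary prices is in the spirit of the duality method of Cai, Devanur, and Weinberg (2016). Without money, Abebe et al. (2020) approximate the Nash bargaining solution, which fixes one way of trading off agents' payoffs. Goel and Meyerson (2006) approximate many objectives at once, without incentive constraints. To our knowledge, no earlier result approximates every type's best incentive-compatible payoff in the present setting.

## 2 The Allocation Problem

### 2.1 Setup

We use the many-type model of OSY.

**Goods.** Goods are indexed by $x\in[0,X]$, and lower indices are better. Supply has a continuous, strictly positive density $f$, with cumulative distribution $F$.

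**Agents.** There are $N$ types with masses $\mu_i>0$ that sum to one. Each agent wants one good, and $F(X)\ge1$. Type $i$ has a positive, twice continuously differentiable utility $u_i$ on $\mathbb R_+$, with $u_i'<0$ and $u_i(x)\to0$ as $x\to\infty$. Receiving nothing is worth zero. Lower types are more risk averse: for all $x$ and all $i<N$,

$$\frac{u_i''(x)}{u_i'(x)}>\frac{u_{i+1}''(x)}{u_{i+1}'(x)}.\tag{1}$$

**Allocations.** A *lottery* is a density $q_i\ge0$ on $[0,X]$ with total mass $|q_i|\le1$. Type $j$ values it at $V_j(q_i)=\int u_jq_i$. An *allocation* is a profile of lotteries with $\sum_i\mu_iq_i\le f$. It is *incentive compatible* if $V_i(q_i)\ge V_i(q_j)$ for all $i,j$. Let $\overline X=F^{-1}(1)$. An allocation has *no disposal* if it serves every agent using only goods in $[0,\overline X]$.

**Welfare.** Given weights $\alpha_i>0$, welfare is $\sum_i\alpha_i\mu_iV_i(q_i)$. The *second-best* maximizes welfare among incentive-compatible allocations. Type $i$'s *best payoff* is

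$$B_i=\sup\{V_i(q_i): q\text{ is an incentive-compatible allocation}\}.$$

For any weights, second-best welfare is at most $\sum_i\alpha_i\mu_iB_i$.

### 2.2 Two Simple Mechanisms

**The single-entry mechanism.** Each agent applies for one good. If type $i$'s applications have probability density $\pi_i$, *congestion* at $x$ is

$$P(x)=\max\Big\{1,\ \sum_i\mu_i\pi_i(x)/f(x)\Big\}.$$

An applicant for $x$ receives it with probability $1/P(x)$ and otherwise receives nothing. In equilibrium, each type applies only for goods that maximize $u_i/P$, up to null sets. The resulting allocation, $q_i=\pi_i/P$, is incentive compatible.

**Proposition 1.** *An equilibrium exists. Equilibrium allocations are the maximizers of $\sum_i\mu_i(\ln V_i(q_i)-|q_i|)$ subject to the supply constraint. They all give the same payoffs $L_1,\dots,L_N$, and almost everywhere*

$$P=\max\{1,\ u_1/L_1,\dots,u_N/L_N\}.\tag{2}$$

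We take $P$ to be the continuous function in (2).

**The market.** In OSY's *fair competitive equilibrium*, each agent has one token and buys her favorite affordable lottery over $[0,\overline X]$. Prices $p\ge0$ clear the market for these goods. We write $M_i$ for type $i$'s payoff.

We use Proposition 6 of OSY, which applies in particular to exponential discounting. It states that an equilibrium exists and that every equilibrium is nested. That is, there are thresholds

$$0=\underline x_N<\dots<\underline x_1<\overline x_1<\dots<\overline x_N=\overline X$$

such that type 1 buys all goods in $[\underline x_1,\overline x_1]$, and each type $j\ge2$ buys all goods in $[\underline x_j,\underline x_{j-1}]\cup[\overline x_{j-1},\overline x_j]$.

## 3 Timed Goods

In this section $x$ is a delivery date and $u_i(x)=e^{-r_ix}$, with $0<r_1<\dots<r_N$. Let $\overline f$ and $\underline f$ be the maximum and minimum of $f$.

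**Proposition 2.** *Suppose agents discount exponentially.*

1. *For every type $i$, $\ B_i\le(1+12\,\overline f/\underline f)\,L_i$.*
2. *If $f$ is constant, then $B_i\le20M_i$ for every type $i$, in every fair competitive equilibrium.*

**Corollary 1.** *With exponential discounting and constant supply, the single-entry mechanism attains at least $1/13$ of second-best welfare, and the market at least $1/20$, for all welfare weights.*

Two comparisons put the result in perspective. In both, $f=1$ on $[0,1]$.

First, screening has unbounded value. Let a mass $s$ of agents have rate $1/s$, and let the rest have rate 1. Sharing the supply equally gives the impatient agents at most $s$. The single-entry mechanism gives them at least $1/3$, by (5) below.

Second, the result is due to private information. Take $N$ equally numerous types with rates in $[N,2N]$. A planner who observes types can give any one of them at least $e^{-2}$. Yet the average payoff in any allocation is at most $1/N$. With observable types, then, the choice of whom to favor matters by a factor of order $N$. With private types it matters by at most a constant.

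The proof of Proposition 2 has three steps. Fix an incentive-compatible allocation $q$ with payoffs $U_i=V_i(q_i)$. We may assume these are positive, since otherwise all lotteries are null.

**Each lottery acts like a single date.** Let $\nu_i$ be the probability distribution with density $u_iq_i/U_i$. Define

$$m_i=\int x\,d\nu_i,\qquad h_i=U_ie^{r_im_i}.$$

Type $i$ is indifferent between $q_i$ and receiving date $m_i$ with probability $h_i$. No other type would want that offer.

**Lemma 1.** *For all $i$ and $j$, $\ U_j\ge h_ie^{-r_jm_i}$. Moreover, $h_i\le1$ and $m_1\ge\dots\ge m_N$.*

**Supply limits the odds.** In the single-entry mechanism, congestion falls over time at the discount rate of those who are applying. Congestion at a date is therefore governed by the sum of the discount rates of all later applicants. The key lemma shows that every incentive-compatible allocation obeys the same accounting, up to a constant.

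**Lemma 2.** *For every type $k$,*

$$h_k\sum_{i\le k}\mu_ir_i\le12\,\overline f.$$

Intuitively, every type more patient than $k$ must be given at least the value of $k$'s offer. These types cannot be compensated mainly with much earlier goods, because of the incentive constraints linking them to $k$. Nor can they be compensated mainly with goods far later than their own mean dates. They thus draw on a limited window of supply.

**The largest gain occurs where the accounting applies.** The last step covers both mechanisms.

**Lemma 3.** *Let $v_j=(u_j-\eta_j)/\xi_j$, with $\eta_j\ge0$ and $\xi_j>0$, and let $P=\max\{1,v_1,\dots,v_N\}$. Let $k$ be the largest index that maximizes $h_iP(m_i)$. Then:*

1. *$U_i\le(\eta_i+\xi_i)\,h_kP(m_k)$ for every $i$;*
2. *$v_j(m_k)<P(m_k)$ for every $j>k$.*

For the single-entry mechanism, take $\eta_j=0$ and $\xi_j=L_j$. Part 1 says that no type gains more than the factor $h_kP(m_k)$. Part 2 says that congestion at $m_k$ is caused only by types $i\le k$, the very types that Lemma 2 controls.

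## 4 Beyond Discounting

We now allow any supply and any utilities satisfying (1). For an allocation $q$, call $\rho_i=V_i(q_i)/L_i$ the *gain* of type $i$.

Feasibility alone implies $\sum_i\mu_i\rho_i\le2$. This leaves room for a group of mass $s$ to gain a factor of order $1/s$. Incentive constraints reduce that factor to a squared logarithm.

**Proposition 3.** *Let $q$ be incentive compatible. Consider any group containing a mass $\beta_i\in[0,\mu_i]$ of each type $i$, with total mass $s>0$. Then*

$$\frac1s\sum_i\beta_i\rho_i\le4\ln^2\frac{12}{s}.$$

*In particular, $B_i\le4\ln^2(12/\mu_i)\,L_i$ for every type $i$.*

Choosing $\beta_i=\mu_i\alpha_iL_i/\max_j\alpha_jL_j$ gives a welfare bound.

**Corollary 2.** *For any weights, second-best welfare is at most $4\ln^2(12\Delta)$ times single-entry welfare, where*

$$\Delta=\frac{\max_i\alpha_iL_i}{\sum_i\alpha_i\mu_iL_i}\le\frac1{\min_i\mu_i}.$$

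The proof follows the types with high gains as the threshold for "high" rises. A *run at level $t$* is a maximal set of consecutive types whose gains exceed $t$.

**Lemma 4.** *Let $q$ be incentive compatible and let $\Lambda>3t\ge0$. If a run $I$ at level $t$ contains a type with gain at least $\Lambda$, then*

$$\sum_{i\in I}\mu_i(\rho_i-t)\le\frac{t^2+2\Lambda}{\Lambda-3t}\sum_{i\in I}\mu_i.$$

To see the idea, consider the goods for which members of the run apply in the single-entry mechanism. Their supply supports only a bounded average gain. Better goods attract the run's less risk-averse neighbor, whose gain is at most $t$. Worse goods attract its more risk-averse neighbor.

A member could still obtain $t$ from each side and so double her gain. But a type who values the goods at both ends of the run also values everything in between. She would then envy the member whose gain is $\Lambda$. This keeps the combined effect small until $t$ is of order $\sqrt\Lambda$. Up to that level, the total excess gain in these runs falls exponentially in $t$.

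The square is not an artifact of this argument.

**Proposition 4.** *There is a sequence of economies, each with a type $i$ of mass $s$, such that $s\to0$ and*

$$\frac{B_i}{L_i}\ge\frac{\ln^2(1/s)}{30\,\big(\ln\ln(1/s)\big)^3}.$$

The construction uses two chains of ever smaller types. Along the first, the gain rises by one at each step. The resulting high payoffs allow the planner to offer large amounts of these types' goods to the second chain without causing envy. Along the second chain, the gain then rises by much more than one at each step.

## 5 Disposal and Ordered Intensities

The single-entry mechanism may turn agents away while goods go unused. Any mechanism with a comparable guarantee must sometimes use disposal.

**Proposition 5.** *For every $s\in(0,1/10)$, there is a two-type economy with exponential discounting in which the impatient type has mass $s$ and:*

1. *the single-entry mechanism gives that type at least $1/3$;*
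2. *every incentive-compatible allocation with no disposal gives it at most $3s$.*

Patient agents compete for early goods when they know that a late good awaits them if they lose. The risk of receiving nothing deters them. Since the market involves no disposal, it has no counterpart to Proposition 3.

Agreement on the ranking of goods is also not enough.

**Proposition 6.** *For every prime $p$, there is an economy with $N=p^2$ equally numerous types that satisfies all our assumptions except (1), and in which every allocation gives some type $i$ at most $3B_i/\sqrt N$.*

## 6 Conclusions

When agents are ordered by risk aversion, private information sharply limits what a planner can do for any group. One mechanism, which uses no welfare weights, comes within a constant of every type's best payoff under discounting and steady supply. In general it comes within a squared logarithm.

Several questions remain. We do not claim that the constants 13 and 20 are sharp. Proposition 4 concerns the single-entry mechanism, and we do not know whether a more elaborate mechanism gives every type a constant fraction of its best payoff under (1) alone. Our benchmark also takes supply as fixed, so it excludes storing or degrading goods.

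## Appendix

**Lemma 0.** *If $i<j$, then $u_j/u_i$ is strictly decreasing.*

**Proof.** By (1), $u_j'/u_i'$ is strictly decreasing. Since $u_i(x)=\int_x^\infty|u_i'|$, and likewise for $j$, we get $u_j/u_i<u_j'/u_i'$. Equivalently, $u_j'/u_j<u_i'/u_i$. ∎

**Proof of Proposition 1.** Maximize the stated objective over $q\ge0$ with $\sum_i\mu_iq_i\le f$, without imposing $|q_i|\le1$. This set is convex and weak\* compact in $(L^\infty)^N$, and the objective is concave and upper semicontinuous. A maximizer thus exists. Its payoffs are positive, and they are unique because the logarithm is strictly concave.

By concavity, a profile $q$ with positive payoffs $L_i$ is a maximizer if and only if it maximizes the linearization $\sum_i\mu_i\int(u_i/L_i-1)q_i$. With $P$ given by (2), this means that, almost everywhere,

$$q_i>0\ \Rightarrow\ u_i/L_i=P,\qquad\qquad P>1\ \Rightarrow\ \sum_i\mu_iq_i=f.\tag{3}$$

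If (3) holds, then $\int Pq_i=V_i(q_i)/L_i=1$. Hence $|q_i|\le1$, and $\pi_i=Pq_i$ is a probability density. These applications generate congestion $P$, and they are optimal because $u_i/P\le L_i$.

Conversely, in an equilibrium with payoffs $L_i$, congestion is almost everywhere at least the right side of (2). Where congestion exceeds one, some type applies, so equality holds. Thus (2) and (3) hold. ∎

We will use the following consequence repeatedly. For any measurable set $A$ of goods,

$$\int_{A\cap\{P>1\}}Pf\ \le\ \text{the mass of agents who apply for goods in }A.\tag{4}$$

Also, $P(X)=1$. Otherwise $P>1$ everywhere, and (4) contradicts $F(X)\ge1$.

**Proof of Lemma 1.** By incentive compatibility and Jensen's inequality,

$$U_j\ge V_j(q_i)=U_i\int e^{-(r_j-r_i)x}d\nu_i\ge U_ie^{-(r_j-r_i)m_i}=h_ie^{-r_jm_i}.$$

The same use of Jensen's inequality with $0$ in place of $r_j$ gives $h_i\le|q_i|\le1$. Multiplying the displayed inequalities for $(i,j)$ and $(j,i)$ gives $(r_j-r_i)(m_i-m_j)\ge0$. ∎

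**Proof of Lemma 2.** Change variables to $z=r_k(x-m_k)$. For $i\le k$, let $\gamma_i=r_i/r_k\le1$, and let $\hat q_i$ be the image of the measure $q_i/h_k$. Put

$$\hat U_i=\int e^{-\gamma_iz}d\hat q_i=U_ie^{r_im_k}/h_k,\qquad\hat m_i=r_k(m_i-m_k).$$

The image of $\nu_i$ is $\hat\nu_i=e^{-\gamma_iz}\hat q_i/\hat U_i$, and its mean is $\hat m_i$. By Lemma 1, $\hat U_i\ge\hat U_k=1$ and $\hat m_i\ge0$. By feasibility, $\sum_{i\le k}\mu_i\hat q_i$ has density at most $\overline f/(h_kr_k)$.

It suffices to find $K\ge0$ with

$$\int_{\mathbb R}K(z)\,dz\le12\qquad\text{and}\qquad\int K\,d\hat q_i\ge\gamma_i\quad\text{for all }i\le k.$$

Indeed, these give $\sum_{i\le k}\mu_i\gamma_i\le12\overline f/(h_kr_k)$, which is the claim. We take $K=K_1+K_2$, with one term for each of two groups of types.

*Types with $\gamma_i\ge1/10$.* Let

$$K_1(z)=\max_{1/10\le\gamma\le1}\ \gamma\,(1+\gamma z)_+\,e^{-\gamma z}.$$

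For these types, $\int K_1\,d\hat q_i\ge\gamma_i\hat U_i(1+\gamma_i\hat m_i)\ge\gamma_i$.

To integrate $K_1$, write it as $\max_\gamma\psi(\gamma z)/|z|$, where $\psi(t)=|t|(1+t)_+e^{-t}$. On each half-line $\psi$ is single-peaked. The peaks are at $t=(1\pm\sqrt5)/2$, with heights below $0.84$ and $0.44$. In the variable $\ln|z|$, maximizing over $\gamma$ inserts a plateau of length $\ln10$ at each peak. Therefore

$$\int K_1\le\int_{-1}^\infty(1+t)e^{-t}dt+1.28\ln10=e+1.28\ln10<6.$$

*Types with $\gamma_i<1/10$.* Let $\delta=1-\gamma_i>9/10$ and $c=10/9$. Since type $k$ does not prefer $q_i$,

$$\int e^{-\delta z}d\hat\nu_i=\frac1{\hat U_i}\int e^{-z}d\hat q_i\le\frac{\hat U_k}{\hat U_i}\le1.$$

By Markov's inequality, $\hat\nu_i(z<-4)\le e^{-3.6}<0.03$.

Next, the function $\chi(z)=z+(e^{-\delta z}-1)/\delta$ is nonnegative, and $\int\chi\,d\hat\nu_i\le\hat m_i$. It exceeds $2\hat m_i$ when $z>c+2\hat m_i$, so that event has probability at most $1/2$. Hence

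$$\hat\nu_i\big([-4,\ c+2\hat m_i]\big)\ge0.47.$$

Let $Q(z)=\max_{j\le k}e^{-\gamma_jz}/\hat U_j$. This function decreases from $Q(0)=1$ to zero on $\mathbb R_+$. By Lemma 1, index $i$ attains the maximum at $\hat m_i$. Any index $j$ attaining it at some $z<\hat m_i$ must therefore have $\gamma_j\ge\gamma_i$. So for almost every $z<\hat m_i$,

$$-Q'(z)\ge\gamma_iQ(z)\ge\gamma_ie^{-\gamma_iz}/\hat U_i.$$

Define

$$0.47\,K_2(z)=\begin{cases}0,&z<-4,\\ e^{-z/10}/10,&-4\le z\le c,\\ -Q'\big((z-c)/2\big),&z>c.\end{cases}$$

Then $0.47K_2(z)\ge\gamma_ie^{-\gamma_iz}/\hat U_i$ almost everywhere on $[-4,c+2\hat m_i]$. For $z\le c$, this holds because $\gamma e^{-\gamma z}$ increases in $\gamma$ on $(0,1/10]$ and $\hat U_i\ge1$. For $z>c$, it follows from the bound on $-Q'$ and from $(z-c)/2\le z$.

Thus $\int K_2\,d\hat q_i\ge\gamma_i$ for these types. Finally,

$$\int K_2=\frac{e^{0.4}-e^{-1/9}+2}{0.47}<6.\qquad∎$$

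**Proof of Lemma 3.** We have $u_i\le\eta_i+\xi_iP\le(\eta_i+\xi_i)P$. Since $U_i=h_iu_i(m_i)$, part 1 follows.

For part 2, suppose $j>k$ and $v_j(m_k)=P(m_k)$. By Lemma 1, $m_j\le m_k$ and $h_je^{r_j(m_k-m_j)}\ge h_k$. Because $\eta_j\ge0$, we also have $v_j(m_j)\ge e^{r_j(m_k-m_j)}v_j(m_k)$. Hence

$$h_jP(m_j)\ge h_jv_j(m_j)\ge h_kP(m_k),$$

which contradicts the choice of $k$. ∎

**Proof of Proposition 2.** Fix an incentive-compatible allocation with positive payoffs.

*Part 1.* Apply Lemma 3 with $\eta_j=0$ and $\xi_j=L_j$, so that $P$ is equilibrium congestion.

The set $\{P>1\}$ splits into intervals. On the interval where $P=u_i/L_i$, only type $i$ applies and $-P'=r_iP$. By (4), the integral of $P$ over this interval is at most $\mu_i/\underline f$. Since $P(X)=1$, for every $x$,

$$P(x)\le1+\frac1{\underline f}\sum_{i\text{ applying after }x}\mu_ir_i.\tag{5}$$

If $P(m_k)=1$, then $h_kP(m_k)\le1$. Otherwise, by Lemma 3, the maximum in (2) at $m_k$ is attained by some type $j\le k$. By Lemma 0, no type above $k$ applies after $m_k$. Then (5), Lemma 2, and $h_k\le1$ give

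$$h_kP(m_k)\le1+12\,\overline f/\underline f.$$

Part 1 of Lemma 3 completes the argument.

*Part 2.* Let $\eta_j\ge0$ and $\xi_j\ge0$ be type $j$'s multipliers on the unit-demand and budget constraints. They exist because buying nothing satisfies both constraints strictly. Then $M_j=\eta_j+\xi_j$ and $u_j\le\eta_j+\xi_jp$ on $[0,\overline X]$, with equality almost everywhere on the goods $j$ buys. As $u_j$ is strictly decreasing, $\xi_j>0$.

Define $v_j$, $P$, and $k$ as in Lemma 3. Almost everywhere on $[0,\overline X]$ we have $p=\max_jv_j$, and we use this continuous, decreasing version of $p$. It is nonnegative on $[0,\overline X]$ and equals $v_j$ on type $j$'s closed intervals.

Types $1,\dots,j$ buy exactly the goods in $[\underline x_j,\overline x_j]$. Each agent buys one unit and spends at most one token. Since $f$ is constant, the average of $p$ on this interval is at most one. In particular, $P=1$ from $\overline x_1$ onward.

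Consider a point $x\le\overline x_1$ in type $j$'s first interval, with $v:=v_j(x)\ge5$. Let $\zeta=\eta_j/\xi_j$. We claim that $\zeta\le v/4$.

This is clear if $\zeta=0$. Otherwise, let $x^0$ be the zero of $v_j$, so that $x^0\ge\overline x_j$. Because $v_j$ is decreasing and $v_j\le p$, its average on $[x,x^0]$ is at most its average on $[\underline x_j,\overline x_j]$, which is at most one. Also,

$$v_j(t)=\zeta\big(e^{r_j(x^0-t)}-1\big)\ge\zeta r_j(x^0-t).$$

Averaging over $[x,x^0]$ gives

$$2\ge\zeta r_j(x^0-x)=\zeta\ln(1+v/\zeta).$$

The last expression increases in $\zeta$. At $\zeta=v/4$ it equals $(v/4)\ln5>2$. This proves the claim, and so

$$-v_j'(x)=r_j(v+\zeta)\le\tfrac54r_jv.$$

If $P(m_k)\le5$, then $h_kP(m_k)\le5$. Otherwise $m_k<\overline x_1$, and Lemma 3 places $m_k$ in the first interval of a type $j\le k$. By nestedness, all later goods with $P>5$ are also bought by types $i\le k$. Each type $i$ spends at most $\mu_i$ tokens in total. Integrating $-P'$ from $m_k$ to the point where $P=5$ gives

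$$P(m_k)\le5+\frac5{4f}\sum_{i\le k}\mu_ir_i.$$

By Lemma 2, $h_kP(m_k)\le5+15=20$. Part 1 of Lemma 3 gives $U_i\le20M_i$. ∎

**Proof of Lemma 4.** Write $w_i=u_i/L_i$ and $\theta_i=w_i/P\le1$, and let $H_i=\{x:\theta_i(x)=1\}$. Each $H_i$ is compact and nonempty, and type $i$ applies only in $H_i$. By Lemma 0, $\max H_j\le\min H_i$ whenever $i<j$. Moreover,

$$\theta_i=\min\{w_i,\ w_i/w_1,\dots,w_i/w_N\}$$

is a minimum of monotone functions, so it is quasi-concave.

Let $I=\{j+1,\dots,k-1\}$. Put $b=\min H_j$, or $b=X$ if $j=0$. Put $a=\max H_k$, or $a=0$ if $k=N+1$. Then $a\le b$, and only members of $I$ apply in $(a,b)$. Let $e_i=\int_a^b(P-1)q_i$. By feasibility and (4),

$$\sum_{i\in I}\mu_ie_i\le\int_a^b(P-1)f\le\sum_{i\in I}\mu_i.\tag{6}$$

Fix $i\in I$. If type $j$ exists, Lemma 0 gives $w_i\le\theta_i(b)w_j$ on $[b,X]$. Incentive compatibility gives $\int w_jq_i\le\rho_j\le t$. So the goods in $[b,X]$ contribute at most $\theta_i(b)t$ to $\rho_i$. Similarly, if type $k$ exists, the goods in $[0,a]$ contribute at most $\theta_i(a)t$. When a neighbor does not exist, the corresponding set of goods is null.

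The goods in $(a,b)$ contribute at most $\int_a^bPq_i\le1+e_i$. With $\delta_i=\min\{\theta_i(a),\theta_i(b)\}>0$, we obtain

$$\rho_i\le t+\delta_it+1+e_i.\tag{7}$$

Now let $l\in I$ have $\rho_l\ge\Lambda$. By quasi-concavity, $w_l\le P\le w_i/\delta_i$ on $[a,b]$. Type $i$ does not prefer $q_l$, so

$$\Lambda\le\rho_l\le2t+\frac1{\delta_i}\int_a^bw_iq_l\le2t+\frac{\rho_i}{\delta_i}.$$

Thus $\delta_i\le\rho_i/(\Lambda-2t)$. Substitute this in (7), average over $I$, and use (6). The average gain $\bar\rho$ on $I$ satisfies

$$\bar\rho\le t+2+\frac{t\bar\rho}{\Lambda-2t}.$$

Rearranging gives $\bar\rho-t\le(t^2+2\Lambda-4t)/(\Lambda-3t)$. ∎

**Proof of Proposition 3.** Since $\rho_i\le\int Pq_i\le1+\int(P-1)q_i$, feasibility and (4) give $\sum_i\mu_i\rho_i\le2$.

Set $\ell=\ln(12/s)>2.48$, $\Lambda=3.5\,\ell^2$, and $T=\sqrt{2\Lambda}=\sqrt7\,\ell$. Then $\Lambda>3T$.

For $t\in[0,T]$, let $S_t$ be the union of the runs at level $t$ that contain a type with gain at least $\Lambda$. Define

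$$\Phi(t)=\sum_{i\in S_t}\mu_i(\rho_i-t).$$

The set $S_t$ shrinks as $t$ rises, and it changes at finitely many points. At those points $\Phi$ cannot jump up, since departing types have $\rho_i\ge t$. Between them, Lemma 4 gives

$$\Phi'(t)=-\sum_{i\in S_t}\mu_i\le-\frac{\Lambda-3t}{t^2+2\Lambda}\,\Phi(t).$$

We have $\Phi(0)\le2$ and

$$\int_0^T\frac{\Lambda-3t}{t^2+2\Lambda}\,dt=\frac{\pi T}8-\frac32\ln2,\qquad\frac{\pi T}{8}>\ell.$$

Hence $\Phi(T)\le2^{5/2}e^{-\ell}<s$.

Every type with gain at least $\Lambda$ lies in $S_T$. So $\sum_i\mu_i(\rho_i-\Lambda)_+\le\Phi(T)<s$, and

$$\sum_i\beta_i\rho_i\le s\Lambda+s\le4s\ell^2.\qquad∎$$

The examples for Propositions 4 and 6 are easiest to describe with finitely many goods and no unit-demand constraint. The next lemma transfers such examples to our model.

Fix masses $\mu_i$ summing to one and supplies $f_1,\dots,f_J>0$. Fix also a nonnegative $N\times J$ matrix $\Omega$ whose rows $\omega_i$ are nonzero and pairwise non-proportional. A *plan* is a profile of vectors $y_i\in\mathbb R_+^J$ with $\sum_i\mu_iy_{ik}\le f_k$ for all $k$. Its payoffs are $\omega_i\cdot y_i$. It is *envy-free* if $\omega_i\cdot y_i\ge\omega_i\cdot y_j$ for all $i,j$.

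**Lemma 5.** *There are economies indexed by $\epsilon>0$, with masses $\mu_i$ and satisfying all our assumptions except possibly (1), and scalars $\sigma=\sigma(\epsilon)>0$, such that as $\epsilon\to0$:*

1. *the payoffs of any allocation, divided by $\sigma$, are within $o(1)$ of the payoffs of some plan, uniformly over allocations;*
2. *$\liminf B_i/\sigma\ge\omega_i\cdot y_i$ for every envy-free plan $y$ and every $i$;*
3. *$(L_i/\sigma)_i$ converges to the payoff profile that maximizes $\sum_i\mu_i\ln(\omega_i\cdot y_i)$ among plans.*

*If all $2\times2$ minors of $\Omega$ are nonnegative, the economies satisfy (1) once the order of the types is reversed.*

**Proof.** We first smooth the matrix by a classical device (see Karlin, 1968). Multiply $\Omega$ on both sides by square matrices with entries $\epsilon^{(i-j)^2}$. The result $\Omega^\epsilon$ has positive entries and converges to $\Omega$. The multiplying matrices have positive $2\times2$ minors. If the minors of $\Omega$ are nonnegative, at least one is positive, and the Cauchy–Binet formula makes all $2\times2$ minors of $\Omega^\epsilon$ positive.

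*Utilities.* Choose smooth functions $\phi_i$ on $\mathbb R_+$, affine for large $x$, with $\phi_i(k)=\ln\omega^\epsilon_{ik}$ for $k=1,\dots,J$. In the case of positive minors, $\phi_{i+1}(k)-\phi_i(k)$ is strictly increasing in $k$. We then choose the functions so that each $\phi_{i+1}'-\phi_i'$ is bounded below by a positive constant.

Let $u_i(x)=\exp(\phi_i(x)-Rx)$. For large $R$, these utilities have negative derivatives and tend to zero, and

$$\frac{u_i''}{u_i'}=\phi_i'-R-\frac{\phi_i''}{R-\phi_i'}.$$

In the case of positive minors, this is strictly increasing in $i$ when $R$ is large.

*Supply.* Put $\sigma=\epsilon e^{-RJ}$. Let the density be the sum of three continuous parts:

- For each $k$, a bump of mass $\sigma e^{Rk}f_k$ around $x=k$. It is so narrow that each $u_i(x)/u_i(k)$ lies within $\epsilon$ of one on it.
- A bump of mass one, so far to the right that every $u_i$ is at most $\epsilon\sigma$ on it.
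- A positive constant on an interval $[0,X]$ containing all the bumps, with total mass at most $\epsilon\sigma/\max_iu_i(0)$.

The last two parts contribute $O(\epsilon\sigma)$ to any payoff. An allocation's use of the first $J$ bumps, measured in units of $\sigma e^{Rk}$, is a plan. This gives part 1.

Conversely, given a plan $y$, let type $i$ draw from bump $k$ with probability $\sigma e^{Rk}y_{ik}$. For small $\epsilon$ this is an allocation. It has $|q_i|=O(\epsilon)$ and $V_j(q_i)/\sigma\to\omega_j\cdot y_i$.

For part 2, note that a small multiple of the profile $(\omega_i/\|\omega_i\|)_i$ is a plan. By the Cauchy–Schwarz inequality, it satisfies all no-envy constraints strictly. Mixing an envy-free plan with an arbitrarily small share of it gives a strictly envy-free plan. The corresponding allocation is incentive compatible for small $\epsilon$.

For part 3, use Proposition 1 to compare the single-entry allocation with the allocation corresponding to the maximizing plan. This shows that $\sum_i\mu_i\ln(L_i/\sigma)$ is at least the maximum over plans, less $o(1)$. Part 1 and the uniqueness of the maximizing payoffs give convergence. ∎

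**Proof of Proposition 4.** Take $n$ large, and let

$$A=\frac{n^2}{2\ln n},\qquad\lambda_m=\Big(1-\frac nA\Big)^{n-m}\quad(m=0,\dots,n).$$

Then $\lambda_m$ increases to $\lambda_n=1$. Also $A\lambda_0\le A/n^2\le1$, and $A\lambda_{m-1}+n\lambda_m=A\lambda_m$.

List the types as $c_0,\dots,c_n,d_1,\dots,d_{2n}$ and the goods as $C_0,\dots,C_n,D_1,\dots,D_{2n}$. Values are as follows.

| | good $C_l$ | good $D_l$ |
|---|---|---|
| type $c_m$ | $\min\{1,\lambda_m/\lambda_l\}$ | $\lambda_m\mathbf 1\{l\le m\}$ |
| type $d_m$ | $0$ | $\mathbf 1\{l\ge m\}$ |

The rows are nonzero and pairwise non-proportional. The ratio of a later row to an earlier row is nondecreasing along the list of goods, if we ignore $0/0$ and allow $\infty$:

- For $c_{m'}$ over $c_m$, it rises from $1$ to $\lambda_{m'}/\lambda_m$ on the $C$ goods, stays there through $D_m$, and is then infinite.
- For a $d$ type over $c_m$, it takes values among $0$, $1/\lambda_m$, and $\infty$, in that order.
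- For two $d$ types, it is $0$ and then $1$.

So all $2\times2$ minors are nonnegative.

Up to a common normalization, let $c_m$ have mass $A^{-m}$ and $d_m$ have mass $2^m$. Let the supply of each good equal the mass of the type with the same label. All values are at most one, and each type values its own good at one. Hence the maximizing payoffs in part 3 of Lemma 5 all equal one.

Consider these bundles:

- $c_0$ gets $A\lambda_0$ units of $C_0$.
- For $m\ge1$, $c_m$ gets $A\lambda_{m-1}$ units of $C_{m-1}$ and $n$ units of $D_m$.
- $d_m$ gets one unit of each $D_l$ with $l\ge m$.

Type $c_m$ obtains $A\lambda_m$, and type $d_m$ obtains $2n-m+1$. There is no envy:

- For $l<m$, type $c_l$ values $c_m$'s bundle at exactly $A\lambda_l$.
- For $l>m$, type $c_l$ values it at no more than $A\lambda_{l-1}+n\lambda_l=A\lambda_l$.
- Type $c_l$ values any $d$ type's bundle at no more than $n\lambda_l\le A\lambda_l$.
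- Type $d_l$ values $c_m$'s bundle at $n$ if $l\le m$, and at zero otherwise. In the first case $l\le n$, so her own payoff exceeds $n$.
- Type $d_l$ values any $d$ type's bundle at no more than $2n-l+1$.

Demand for each $C$ good is at most twice its supply. Demand for $D_l$ is at most $\sum_{m\le l}2^m+nA^{-l}\le3\cdot2^l$. Dividing all bundles by 3 therefore gives an envy-free plan, in which $c_n$ obtains $A/3$.

By Lemma 5, there are economies satisfying (1) in which $B_{c_n}/L_{c_n}\ge A/3-1$. The normalized mass $s$ of $c_n$ satisfies $\ln(1/s)=n\ln A+O(n)\sim2n\ln n$. Thus

$$\frac A3=\frac{n^2}{6\ln n}\sim\frac{\ln^2(1/s)}{24\,(\ln\ln(1/s))^3},$$

and the claim follows for large $n$. ∎

**Proof of Proposition 5.** Let $X=1$, $r_1=\ln2$, $r_2=\ln(1/s)$, and $\mu_2=s$. Take a supply of total mass one that is sufficiently close, in the weak topology, to a mass $s$ at date 0 and a mass $1-s$ at date 1.

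*Part 1.* Suppose $L_2<1/3$. By (2), $P>2.9$ on a fixed neighborhood of date 0. By (4), more than a mass $s$ of agents apply there, so some of them are of type 1. Hence $L_1<1/2.9$. But then $P\ge u_1/L_1>1.45$ on all of $[0,1]$, which contradicts (4).

*Part 2.* With no disposal, $f=\mu_1q_1+\mu_2q_2$ and $|q_2|=1$. Type 1's incentive constraint then gives $V_1(q_2)\le\int u_1f$, which is close to $(1+s)/2$.

The utility $u_2$ is a convex function of $u_1\in[1/2,1]$, with endpoint values $s$ and $1$. Hence $u_2\le s+2u_1-1$. It follows that

$$V_2(q_2)\le s+2\int u_1f-1\le3s.\qquad∎$$

**Proof of Proposition 6.** Let the goods be the $p^2$ points of the plane over the field with $p$ elements. Let the types be its $p^2$ non-vertical lines. All masses and supplies equal $1/N$. A line values its own $p$ points at one and all other points at zero. Each point lies on $p$ of these lines, and two lines share at most one point.

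Fix a line $i$. Give it $1/2$ unit of each of its points, and give every other line $1/(2p)$ units of each of its points. This is a plan. Line $i$ obtains $p/2$, and every other line obtains $1/2$. No line values another's bundle above $1/2$, so the plan is envy-free.

By part 2 of Lemma 5, $B_i/\sigma\ge p/2-o(1)$ for every $i$. In any plan the average payoff is at most one. By part 1, every allocation therefore gives some type at most $\sigma(1+o(1))$. For small $\epsilon$, this is at most $3B_i/p$. Condition (1) is the only assumption that Lemma 5 does not guarantee here. ∎
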